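\documentclass[12pt]{amsart}
\usepackage{amsmath,amssymb,amsthm,mathrsfs}

\newcommand{\cO}{\mathscr O}
\newcommand{\cA}{\mathscr A}
\newcommand{\cB}{\mathscr B}
\newcommand{\cD}{\mathscr D}
\newcommand{\cE}{\mathscr E}
\newcommand{\cS}{\mathscr S}
\newcommand{\cX}{\mathscr X}
\newcommand{\Z}{\mathbf Z}
\newcommand{\Q}{\mathbf Q}
\newcommand{\R}{\mathbf R}
\newcommand{\C}{\mathbf C}
\newcommand{\pj}{\mathbf P}
\newcommand{\D}{\mathbf D}
\newcommand{\db}{\bar\partial}
\newcommand{\sHom}{\underline{\mathrm{Hom}}}
\newcommand{\sEnd}{\underline{\mathrm{End}}}
\newcommand{\sExt}{\underline{\mathrm{Ext}}}
\DeclareMathOperator{\Coh}{Coh}
\DeclareMathOperator{\Hom}{Hom}
\DeclareMathOperator{\Ext}{Ext}
\DeclareMathOperator{\End}{End}
\DeclareMathOperator{\Br}{Br}
\DeclareMathOperator{\NS}{NS}
\DeclareMathOperator{\Aut}{Aut}
\DeclareMathOperator{\tr}{tr}
\DeclareMathOperator{\str}{str}
\DeclareMathOperator{\id}{id}
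\DeclareMathOperator{\im}{im}

\theoremstyle{plain}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\numberwithin{equation}{section}

\begin{document}

\title{Morita Equivalence of Twisted K3 Surfaces and Complex Tori}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We prove that C\u ald\u araru's conjecture on Morita equivalent Azumaya
algebras holds for a K3 surface or a two-dimensional complex torus if and only
if the surface is projective. When the N\'eron--Severi group vanishes we
classify the twisted surfaces up to Morita and derived equivalence. In
particular, a K3 surface and a torus can carry Morita equivalent Azumaya
algebras.
\end{abstract}

\maketitle

\section{Introduction}

A Brauer class $\alpha$ on a complex manifold $X$ gives rise to an abelian
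category $\Coh(X,\alpha)$ of twisted coherent sheaves and to a derived category
$\D(X,\alpha)$. How much of the pair $(X,\alpha)$ do they remember? In his
study of elliptic threefolds, C\u ald\u araru found classes $\alpha$ and
$\alpha^2$ which have the same derived category although no automorphism
relates them \cite[Section 6]{Cal}. He predicted that nothing of the kind
happens for abelian categories.

\medskip\noindent
{\bf Conjecture} (\cite[Conjecture 4.1]{Cal}){\bf .}
{\em Two Azumaya algebras on a scheme or a complex analytic space $X$ have
$\C$-linearly equivalent categories of coherent modules exactly when their
Brauer classes lie in one orbit of $\Aut(X)$.}
\medskip

The algebraic half of this is well understood. It was proved for smooth
projective varieties by Canonaco and Stellari \cite{CS}. Versions for general
schemes and for algebraic spaces are due to Antieau \cite{Ant}, who built on
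work of Perego \cite{PerG}, and to Calabrese and Groechenig \cite{CG}. The
analogue for stacks is false \cite{LS}. As far as we know, the analytic half
has stayed open. The closest result is Verbitsky's theorem that all generic K3
surfaces have equivalent categories of untwisted coherent sheaves, and likewise
all generic tori of a given dimension \cite{Ver, VerT}. That theorem compares
complex structures on one differentiable manifold and does not involve Brauer
classes.

In this paper we disprove the analytic half, and for generic K3 surfaces and
tori we find what should replace it. The answer shows that the category
forgets much more than the complex structure: it does not determine the Betti
numbers.

\subsection{}\label{sub:invariants}
By a {\em surface} we mean a K3 surface or a complex torus of dimension two.
Two surfaces are {\em of the same type} if both are K3 surfaces or both are
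tori. Suppose that $\NS(X)=0$, as is the case for a very general surface. Then
$\Br(X)=H^2(X,\Q)/H^2(X,\Z)$, and a class $\alpha$ of order $n=n(\alpha)$ is
represented by $\xi/n$ with $\xi\in H^2(X,\Z)$. The residue
\[ k(\alpha)=\xi^2/2\in\Z/n\Z \]
does not depend on $\xi$, because the intersection form is even. Let
$N(X,\alpha)$ be the lattice with Gram matrix
$\left(\begin{smallmatrix}2k&n\\ n&0\end{smallmatrix}\right)$, where $k$ is any
lift of $k(\alpha)$. It represents $-2$ exactly when $k(\alpha)=-1$. Our main
result is the following Torelli theorem.

\medskip\noindent
{\bf Theorem \ref{thm:main}.}
{\em Let $X$ and $Y$ be surfaces with $\NS(X)=\NS(Y)=0$, and let
$\alpha\in\Br(X)$ and $\beta\in\Br(Y)$ be non-trivial.
\begin{enumerate}
\item $\Coh(X,\alpha)\cong\Coh(Y,\beta)$ if and only if $n(\alpha)=n(\beta)$,
$k(\alpha)=k(\beta)$, and, when this residue is $-1$, the surfaces are of the
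same type.
\item $\D(X,\alpha)\cong\D(Y,\beta)$ if and only if $N(X,\alpha)$ and
$N(Y,\beta)$ are isometric and, when they represent $-2$, the surfaces are of
the same type.
\end{enumerate}}
\medskip

Trivial classes are the subject of Verbitsky's theorem. Outside the case
$k=-1$, the type of the surface plays no role at all.

\medskip\noindent
{\bf Corollary \ref{cor:K3torus}.}
{\em Let $X$ be a K3 surface and $T$ a two-dimensional torus, with
$\NS(X)=\NS(T)=0$. There are quaternion Azumaya algebras $\cA$ on $X$ and $\cB$
on $T$ with $\Coh(\cA)\cong\Coh(\cB)$. The corresponding derived categories are
equivalent too.}
\medskip

Thus Hodge numbers, Betti numbers and the Euler characteristic are not
invariants of twisted compact K\"ahler manifolds under Morita or derived
equivalence. Neither is finiteness of the fundamental group.

\subsection{}
The failure of the conjecture is not confined to generic surfaces. It occurs as
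soon as the algebraic theorems cease to apply.

\medskip\noindent
{\bf Theorem \ref{thm:conj}.}
{\em The conjecture holds for a surface $X$ if and only if $X$ is projective.
If $X$ is not projective, then for every $m\ge0$ there is an Azumaya algebra
$\cA$ on $X\times\pj^m$ such that $\Coh(\cA)\cong\Coh(\cA^{\mathrm{op}})$, but
no automorphism takes $[\cA]$ to $[\cA^{\mathrm{op}}]$.}

\subsection{}
The proofs rest on one observation. On a surface without curves the derived
category is built out of skyscraper sheaves and stable bundles, and the whole
category is determined by the dimensions of the $\Ext^1$ groups between these
objects. Any bijection which preserves these numbers, however discontinuous,
is induced by an equivalence. What is left is to count stable bundles.

Several ingredients come from elsewhere. Treating points and stable bundles as
the simple objects of one heart is an idea of Huybrechts \cite{HuyAb}; see
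\cite{HMS} for generic K3 surfaces. Formality for a finite set of such objects
is known \cite{BZ, BMM, Dav}. We need it for an uncountable set, and we prove
it by the Hodge-theoretic method familiar from the finite case. Stable bundles
were moved along twistor lines in \cite{Ver, KY, PT}. Our dimension counts
follow those of Mukai and Yoshioka \cite{MukK3, Yos}.

Our equivalences are not constructed from Fourier--Mukai kernels. They have no
bearing on the derived invariance of Hodge numbers for projective varieties.
For non-projective surfaces with $\NS\neq0$ we disprove the conjecture but do
not obtain a classification.

Section \ref{sec:twisted} sets up twisted bundles in terms of $B$-fields, and
Section \ref{sec:quiver} proves the formality theorem. The stable bundles are
counted in Section \ref{sec:stable}, and Theorem \ref{thm:main} follows in
Section \ref{sec:class}. The last section treats all non-projective surfaces,
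including the elliptic ones.

\medskip\noindent
\textbf{Conventions.} All spaces and sheaves are complex analytic, and all
functors are $\C$-linear. We write $\D(X,\alpha)$ for the derived category of
$\alpha$-twisted sheaves with bounded coherent cohomology. Standard facts on
surfaces are taken from \cite{BHPV, HuyK3}, and those on stability from
\cite{HL}.

\section{Twisted bundles and $B$-fields}\label{sec:twisted}

Let $X$ be a surface, with holomorphic two-form $\sigma\ne0$.

\subsection{}\label{sub:brauer}
Let $\Lambda$ be the image of $H^2(X,\Z)$ in the line $H^2(X,\cO_X)$. As
$H^3(X,\Z)$ has no torsion, the exponential sequence identifies the torsion
subgroup of $H^2(X,\cO_X^*)$ with $\Q\Lambda/\Lambda$. Every such class
$\alpha$ comes from an Azumaya algebra $\cA$ (\cite{HS} for K3 surfaces,
\cite{EN} for tori). One can write $\cA=\sEnd(G)$ for an $\alpha$-twisted
vector bundle $G$, and then $\Coh(\cA)\cong\Coh(X,\alpha)$ by
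\cite[Section 4]{Cal}.

\subsection{}\label{sub:Bfield}
Choose $B\in H^2(X,\Q)$ mapping to $\alpha$, and represent it by a closed real
form, also called $B$. With the appropriate sign convention, an
$\alpha$-twisted vector bundle is a smooth complex vector bundle $E$ together
with a $(0,1)$-connection satisfying
\[ \db_E^{\,2}=-2\pi i\,B^{0,2}\cdot\id. \]
Indeed, on an open set where $B^{0,2}=\db\theta$, the operator
$\db_E+2\pi i\theta$ is a holomorphic structure. These local holomorphic
bundles glue up to $\alpha$. If $E$ has rank $r$, taking traces gives
\begin{equation}\label{eq:c1}
c_1(E)-rB\in\NS(X)_\Q .
\end{equation}

Let $v(E)=\mathrm{ch}(E)\sqrt{\mathrm{td}_X}\in H^{\mathrm{even}}(X,\Z)$, and
put $v(\cO_x)=(0,0,1)$. The Mukai pairing is
$((r,c,s),(r',c',s'))=cc'-rs'-r's$. For twisted bundles $E$ and $F$ the bundle
$\sHom(E,F)$ is holomorphic, so Riemann--Roch gives
$\chi(E,F)=-(v(E),v(F))$. The same formula holds for skyscraper sheaves.

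\subsection{}\label{sub:dg}
Twisted bundles form a dg category whose morphism complexes are the Dolbeault
complexes of $\sHom(E,F)$. Let $\cD$ be the dg category of twisted complexes
over it. Taking Dolbeault resolutions defines an exact functor
$H^0(\cD)\to\D(X,\alpha)$, which is fully faithful because it induces
isomorphisms on the $\Ext$ groups between bundles.

This functor is an equivalence. To see it, let $M$ be a twisted coherent sheaf.
By Schuster's theorem \cite{Sch}, every untwisted coherent sheaf on a smooth
compact complex surface is a quotient of a vector bundle. So $M\otimes G^\vee$
is a quotient of a bundle $V$, and $M$ is a quotient of $V\otimes G$. Second
syzygies are locally free, so $M$ has a finite locally free resolution.

An object of $\cD$ is a graded smooth bundle $E$ with an operator
$\db_E+\delta$, where $\delta$ has order zero. The morphism complex $C(E,F)$ is
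the space of smooth sections of the graded bundle
$\bigwedge^{0,*}\otimes\sHom(E,F)$. Its differential $d$ differs from $\db$ by
an operator of order zero, so the complex is elliptic. For $a\in C^2(E,E)$ put
\[ \tr(a)=\int_X\sigma\wedge\str(a). \]
This functional vanishes on coboundaries, and $\tr(ab)=(-1)^{|a||b|}\tr(ba)$.
On cohomology, $\tr(ab)$ is the perfect pairing of Serre duality.

\begin{lemma}\label{lem:points}
An exact equivalence $\D(X,\alpha)\to\D(Y,\beta)$ which induces a bijection
between the skyscraper sheaves of $X$ and those of $Y$ restricts to an
equivalence $\Coh(X,\alpha)\to\Coh(Y,\beta)$.
\end{lemma}

\begin{proof}
If the top cohomology sheaf of $M$ lies in degree $j$, there is a non-zero map
$M\to\cO_x[-j]$ for some $x$. Hence $M\in\D^{\le0}$ if and only if
$\Hom(M,\cO_x[i])=0$ for all $x$ and all $i<0$. The equivalence therefore
preserves $\D^{\le0}$, its right orthogonal, and the heart.
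\end{proof}

\section{The quiver picture}\label{sec:quiver}

\subsection{}
Call a set $\cS$ of objects of $\D(X,\alpha)$ a {\em basic collection} if it
generates $\D(X,\alpha)$ as a triangulated category and, for $S,S'\in\cS$,
\[
\Hom^{<0}(S,S')=0,\qquad
\Hom^0(S,S')=\begin{cases}\C&\text{if }S=S',\\ 0&\text{otherwise.}\end{cases}
\]
The set $\cS$ may have any cardinality. Put $e(S,S')=\dim\Hom^1(S,S')$. By
Serre duality $e$ is symmetric and $\Hom^{>2}(S,S')=0$. Moreover
$\Hom^2(S,S')$ is one-dimensional if $S=S'$ and zero otherwise. One may think
of $e$ as a quiver with vertex set $\cS$.

\begin{theorem}\label{thm:quiver}
Let $\cS\subset\D(X,\alpha)$ and $\cS'\subset\D(Y,\beta)$ be basic collections
on two surfaces. Let $\phi:\cS\to\cS'$ be a bijection preserving $e$. Then
there is an exact equivalence $F:\D(X,\alpha)\to\D(Y,\beta)$ with
$F(S)\cong\phi(S)$ for all $S\in\cS$.
\end{theorem}

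\begin{proof}
Let $\cE$ be the graded category with objects $\cS$ and morphisms
$\Hom^*(S,S')$. We first show that $\cE$ depends only on $e$. Let
$\eta_S\in\Hom^2(S,S)$ be the element of trace one. The only products that
need attention are those of $b\in\Hom^1(S,S')$ and $a\in\Hom^1(S',S)$, and they
are
\[ ab=\tr(ab)\,\eta_S,\qquad ba=-\tr(ab)\,\eta_{S'}. \]
So $\cE$ amounts to a perfect pairing for each unordered pair of distinct
objects and a symplectic form for each single object. These are classified by
their dimensions. Hence $\phi$ lifts to an isomorphism $\cE\cong\cE'$.

Represent the objects of $\cS$ in $\cD$. We claim that the full dg subcategory
which they span is $A_\infty$-quasi-isomorphic to $\cE$, with no higher
products. This will finish the proof: quasi-isomorphic $A_\infty$-categories
have equivalent categories of twisted complexes \cite[Section 3]{Sei}, and
$\cS$ generates.

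Choose Hermitian metrics on the graded bundles representing the objects of
$\cS$, and a Hermitian metric on $X$ in which $\sigma$ has constant length. The
pairing $\tr(ab)$ between $C(S',S)$ and $C(S,S')$ is the integral of a
pointwise perfect pairing. Up to a constant, the metrics on the two sides are
dual to each other under that pairing. From $\tr(da\cdot b)=\pm\tr(a\cdot db)$
we therefore obtain $\tr(d^*a\cdot b)=\pm\tr(a\cdot d^*b)$. In degree one, let
$H^1$ be the harmonic space and let $K^1=\im d^*$. Then
\begin{equation}\label{eq:isotropic}
\tr(ab)=\tr(ba)=0\qquad\text{for }a\in K^1,\ b\in H^1\oplus K^1.
\end{equation}

Extend this to decompositions $C^i=H^i\oplus dC^{i-1}\oplus K^i$ in all
degrees, where $H^i\oplus dC^{i-1}$ is the space of cocycles. When $S=S'$, take
$H^0=\C\cdot\id$ and $K^2\subset\ker\tr$. The latter is possible because $\tr$
is non-zero on $H^2$. The projection $\pi:C\to H$ is then $a\mapsto\tr(a)\eta_S$
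on $C^2(S,S)$. Let $h$ be zero on $H\oplus K$ and the inverse of $d:K\to dC$ on
$dC$.

By homotopy transfer \cite[Section 1]{Sei}, which places no restriction on the
set of objects, our dg category is quasi-isomorphic to an $A_\infty$-structure
on $H$. Its product $m_2$ is that of $\cE$. For $l\geq3$, the product $m_l$ is
a signed sum over planar binary trees with $l$ leaves: one multiplies at each
vertex, applies $h$ on each internal edge, and applies $\pi$ at the root.

If one of the inputs is an identity, every tree gives zero, because $h$
vanishes on $H\oplus K$ and $\pi$ vanishes on $K$. Otherwise all inputs have
positive degree. Since $m_l$ has degree $2-l$, the output can be non-zero only
if all inputs have degree one and the output lies in some $H^2(S,S)$. Each tree
then contributes $\pm\tr(ab)\eta_S$ with $a,b\in H^1\cup K^1$. At least one of
$a,b$ lies in $K^1$, since $l\ge3$. This vanishes by \eqref{eq:isotropic}.
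\end{proof}

\subsection{}
A non-zero twisted vector bundle is {\em irreducible} if it has no coherent
subsheaf of strictly smaller positive rank.

\begin{lemma}\label{lem:basic}
Suppose that $X$ contains no curves. The objects $\cO_x[-1]$ for $x\in X$,
together with one irreducible bundle from each isomorphism class, form a basic
collection.
\end{lemma}

\begin{proof}
A non-zero map between irreducible bundles is injective and has full rank. Its
determinant is a non-zero section of a line bundle, and it cannot vanish
anywhere because there are no curves. So the map is an isomorphism. Morphisms
between a bundle and $\cO_x[-1]$, in either direction, are concentrated in
degree one. This gives the conditions on $\Hom^{\le0}$.

Torsion sheaves have finite length. A torsion-free sheaf has a finite
filtration whose quotients are torsion-free and have no subsheaves of
intermediate rank. Each such quotient has finite colength in its double dual,
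which is an irreducible bundle. So the collection generates.
\end{proof}

\section{The stable bundles}\label{sec:stable}

Throughout this section $\NS(X)=0$, so that $X$ has no curves, and $\alpha$ has
order $n\ge2$. We determine the basic collection of Lemma \ref{lem:basic}.

\subsection{}
Write $B=\xi/n$ as in \ref{sub:invariants}. The real classes whose $(1,1)$-part
is K\"ahler form a non-empty open cone, and this cone meets every coset of
$nH^2(X,\Z)$. So we may assume that $\xi^{1,1}$ is a K\"ahler class.

By \eqref{eq:c1}, every twisted bundle has $c_1=rB$. All twisted sheaves of
positive rank thus have the same slope, and irreducible means $\mu$-stable.
The Mukai vectors lie in
\[
N=\{(r,rB,s)\in H^{\mathrm{even}}(X,\Z)\}=\Z u\oplus\Z p,\qquad
u=(n,\xi,0),\quad p=(0,0,-1).
\]
Here $p=v(\cO_x[-1])$, and $(v,p)$ is the rank of $v$. With $k=\xi^2/2$ we have
\[ (au+bp)^2=2a(ka+nb), \]
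so $N=N(X,\alpha)$. There is a vector $s$ of square $-2$ and positive rank if
and only if $k\equiv-1\pmod n$. In that case $s$ is unique and has rank $n$. We
call $(X,\alpha)$ {\em spherical} if $s$ exists and $X$ is a K3 surface.

Let $w$ be the primitive isotropic vector of positive rank, and let $P$ be the
set of non-zero elements of $N$ in the cone $\R_{\ge0}\,p+\R_{\ge0}\,w$. A
vector of positive rank lies in $P$ exactly when its square is non-negative.
Finally, let $\Sigma\subset N$ be the set of Mukai vectors of members of the
basic collection.

\begin{proposition}\label{prop:sigma}
If $(X,\alpha)$ is not spherical, then
\[ \Sigma=\{v\in P: v^2>0\}\cup\{p,w\}. \]
If $(X,\alpha)$ is spherical, then
\[ \Sigma=\{p,s\}\cup\{as+bp: a\ge1,\ bn\ge2a\}, \]
and $s$ is the Mukai vector of exactly one member of the collection. In both
cases, every other $v\in\Sigma$ is the Mukai vector of a set of members having
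the cardinality of the continuum.
\end{proposition}

\subsection{}
We begin by passing to a surface which is projective and untwisted.

\begin{lemma}\label{lem:twistor}
There is a projective surface $X'$ of the same type as $X$, with the same
underlying oriented manifold, on which $\xi$ is ample and
$\NS(X')_\Q=\Q\xi$. For each $v\in N$ of positive rank, the isomorphism classes
of irreducible $\alpha$-twisted bundles on $X$ with Mukai vector $v$ are in
bijection with those of $\mu$-stable bundles on $X'$ with Mukai vector $v$.
\end{lemma}

\begin{proof}
Give $X$ the Ricci-flat K\"ahler metric with class $\xi^{1,1}$. Its self-dual
harmonic two-forms are spanned by the K\"ahler form and the real and imaginary
parts of $\sigma$. The harmonic representative of $\xi$ is therefore self-dual.
It is a positive multiple of the K\"ahler form of another parallel complex
structure, and this complex structure defines $X'$.

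The real $(1,1)$-classes of $X'$ form the orthogonal sum $\R\xi\oplus H^-$,
where $H^-$ is the space of anti-self-dual classes. If such a class is
rational, so is its component in $H^-$. That component has type $(1,1)$ on $X$,
so it is zero. Hence $\NS(X')_\Q=\Q\xi$.

Take $B$ harmonic, and consider irreducible unitary connections $A$ on smooth
bundles with Mukai vector $v$ such that
\begin{equation}\label{eq:asd}
\tfrac{i}{2\pi}F_A-B\cdot\id\quad\text{is anti-self-dual.}
\end{equation}
This condition involves only the Riemannian metric and the form $B$. On $X$ it
says that $\db_A$ defines an $\alpha$-twisted bundle and that $A$ is
Hermite--Einstein; the Einstein constant is fixed by $c_1=rB$. On $X'$, where
$B$ is a multiple of the K\"ahler form, it is the ordinary Hermite--Einstein
condition.

The Kobayashi--Hitchin correspondence identifies isomorphism classes of
$\mu$-stable bundles with gauge classes of irreducible Hermite--Einstein
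connections. This is \cite{Don} on $X'$, and \cite{Wan, PerKH} for twisted
bundles on $X$. Both sets in the statement are thus in bijection with the gauge
classes of irreducible solutions of \eqref{eq:asd}.
\end{proof}

\subsection{}\label{sub:facts}
We work on $X'$ for the rest of the section, and use three known facts.
\begin{enumerate}
\item[(a)] The moduli space of simple sheaves with Mukai vector $v$ is smooth
of dimension $v^2+2$ \cite{MukS}. In particular $v^2\ge-2$. On an abelian
surface a simple sheaf of positive rank has $v^2\ge0$, since $H^1(\cO)$ injects
into its $\Ext^1$.
\item[(b)] Let $v\in N$ be primitive of positive rank, with $v^2\ge0$, or with
$v^2=-2$ if $X'$ is a K3 surface. Then there is a semistable sheaf with Mukai
vector $v$; see \cite[Theorems 0.1 and 8.1]{Yos} and \cite{MukH, HuyK3}.
\item[(c)] The Mukai vector of a $\mu$-semistable sheaf with $c_1=rB$ is a sum
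of elements of $\Sigma$. Indeed, its $\mu$-stable factors $M_i$ have
$c_1=r_iB$ because the Picard number is one, and
$v(M_i)=v(M_i^{\vee\vee})+\ell_ip$ with $\ell_i\ge0$.
\end{enumerate}

\begin{lemma}\label{lem:sum}
If $v_1,v_2\in\Sigma$ and $(v_1,v_2)\ge2$, then $v=v_1+v_2$ lies in $\Sigma$.
\end{lemma}

\begin{proof}
Put $m=(v_1,v_2)$, so that $v^2=v_1^2+v_2^2+2m$.

Suppose first that $v_2=p$. Let $E_1$ be a $\mu$-stable bundle with Mukai
vector $v_1$; it has rank $m$. The kernel of a surjection $E_1\to\cO_x$ is
$\mu$-stable and moves in a family of dimension $v^2+2$. Nearby sheaves $M$
have colength at most one in $M^{\vee\vee}$, because this colength is the
length of $\sExt^1(M,\cO)$ and so is upper semicontinuous. Those of colength
one depend on
\[ (v_1^2+2)+2+(m-1)=v^2+3-m<v^2+2 \]
parameters. So the general one is locally free.

Now let $E_1$ and $E_2$ be $\mu$-stable bundles with Mukai vectors $v_1$ and
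$v_2$. We may take them non-isomorphic, since $v_1^2\ge2$ if $v_1=v_2$. Then
$\Ext^1(E_2,E_1)$ has dimension $m$. A non-split extension
\[ 0\to E_1\to E\to E_2\to0 \]
is simple and $\mu$-semistable. The only saturated subsheaf of $E$ with the
same slope and intermediate rank is $E_1$, since any other would map
isomorphically to $E_2$ and split the sequence. In the same way, $E_2^\vee$ is
the only such subsheaf of $E^\vee$.

Let $(E_t)_{t\in T}$ be an irreducible \'etale chart of the moduli space of
simple sheaves, with $E_0=E$. Shrink it so that all $E_t$ are locally free and
$\mu$-semistable, and suppose that none is $\mu$-stable. Then there are exact
sequences $0\to K_t\to E_t\to Q_t\to0$ of non-zero torsion-free sheaves of equal
slope. The $Q_t$ form a bounded family by Grothendieck's lemma
\cite[Lemma 1.7.9]{HL}. So $v(K_t)$ and $v(Q_t^\vee)$ are constant on some
Zariski dense set of $t$.

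Relative Quot schemes are proper. Hence one of them has an irreducible
component $Z$ which parametrizes subsheaves with Mukai vector $v(K_t)$ and maps
onto $T$. A point of $Z$ over $0$ gives a subsheaf of $E$. By the above, it is
contained in $E_1$ with finite colength $\ell$, so $v(K_t)=v_1+\ell p$. The
same argument for $Q_t^\vee\subset E_t^\vee$ gives
$v(Q_t^{\vee\vee})=v_2+\ell'p$ with $\ell'\ge0$. If $j$ is the colength of
$Q_t$ in $Q_t^{\vee\vee}$, we find $v=v_1+v_2+(\ell+\ell'+j)p$. Thus $\ell=0$.

So $Z$ contains the point $E_1\subset E$. Near that point, the subsheaf and the
quotient are non-isomorphic $\mu$-stable bundles with Mukai vectors $v_1$ and
$v_2$. It follows that a general $E_t$ is a non-split extension of two such
bundles. But these extensions depend on at most
\[ (v_1^2+2)+(v_2^2+2)+(m-1)=v^2+3-m<\dim T \]
parameters, a contradiction.
\end{proof}

\begin{proof}[Proof of Proposition \ref{prop:sigma}]
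Suppose that $(X,\alpha)$ is not spherical. Then $\Sigma\subset P$ by (a).
Call $v\in P$ {\em indecomposable} if it is not a sum of two elements of $P$.
Such a vector is primitive, and it lies in $\Sigma$ by (b) and (c), or because
it equals $p$. In particular $w\in\Sigma$.

Next let $v\in P$ be decomposable, with $v^2>0$. Write $v=v_1+v_2$ with $v_1$
indecomposable and $v_2\in P$. If $v_2=jz$ with $z\in\{p,w\}$ and $j\ge2$, use
the decomposition $z+(v_1+(j-1)z)$ instead. In this way we arrange that each
summand either has positive square or belongs to $\{p,w\}$. By induction on
$(v,p+w)$, both summands lie in $\Sigma$.

We check that $(v_1,v_2)\ge2$. If both squares are positive, this follows from
$(v_1,v_2)^2\ge v_1^2v_2^2\ge4$. If $v_1$ is primitive isotropic, extend it to
a basis of $N$. As $N$ has discriminant $-n^2$, we see that $(v_1,N)=n\Z$. So
the positive integer $(v_1,v_2)$ is at least $n$. Lemma \ref{lem:sum} now gives
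$v\in\Sigma$.

It remains to exclude $jw$ for $j\ge2$, and here we use Mukai's argument. Since
$w$ is indecomposable, (c) shows that all semistable sheaves with Mukai vector
$w$ are $\mu$-stable bundles $E_y$. Let $W$ be a connected component of their
moduli space. It is a smooth projective surface, and $\Ext^*(E_y,E_{y'})=0$
for $y\ne y'$. The canonical bundle of $X'$ is trivial, so by the criterion of
\cite[Theorem 4.2]{Cal} the twisted universal sheaf gives an equivalence from a
twisted derived category of $W$ to $\D(X')$. Hence no non-zero sheaf $E$ has
$\Ext^*(E,E_y)=0$ for all $y\in W$. But a $\mu$-stable bundle with Mukai vector
$jw$ would have this property: $\Hom$ and $\Ext^2$ vanish by stability, and
$\chi=0$.

Now suppose that $(X,\alpha)$ is spherical. By (b) there is a semistable sheaf
with Mukai vector $s$. It is $\mu$-stable because its rank $n$ is the least
possible. It is locally free because otherwise its double dual would have
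square less than $-2$. It is unique because $\chi$ between two such bundles
equals $2$, which forces a non-zero map between them. If $E$ is any other
$\mu$-stable bundle, with $v(E)=as+bp$, then
\[ 0\le-\chi(E,E_s)=(v(E),s)=bn-2a, \]
where $E_s$ denotes the bundle just found.

Conversely, suppose that $a\ge1$ and $bn\ge2a$. Adding $p$ repeatedly, Lemma
\ref{lem:sum} gives $s+bp\in\Sigma$. We can then add $s$ repeatedly, because
$(a's+bp,s)=bn-2a'\ge2$ for $a'<a$. So $as+bp\in\Sigma$. Its square
$2a(bn-a)$ is positive.

Finally, the members with Mukai vector $p$ correspond to the points of $X$. For
any other $v\in\Sigma$ with $v^2\ge0$, they correspond to the points of a
non-empty variety of positive dimension, by (a).
\end{proof}

\section{The classification}\label{sec:class}

\subsection{}
We can now prove the main theorem.

\begin{theorem}\label{thm:main}
Let $X$ and $Y$ be surfaces with $\NS(X)=\NS(Y)=0$, and let $\alpha\in\Br(X)$
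and $\beta\in\Br(Y)$ be non-trivial.
\begin{enumerate}
\item $\Coh(X,\alpha)\cong\Coh(Y,\beta)$ if and only if $n(\alpha)=n(\beta)$,
$k(\alpha)=k(\beta)$, and, when this residue is $-1$, the surfaces are of the
same type.
\item $\D(X,\alpha)\cong\D(Y,\beta)$ if and only if $N(X,\alpha)$ and
$N(Y,\beta)$ are isometric and, when they represent $-2$, the surfaces are of
the same type.
\end{enumerate}
\end{theorem}

\begin{proof}
Let $\cS$ and $\cS'$ be the basic collections of Lemma \ref{lem:basic}, and
mark the data attached to $(Y,\beta)$ with primes. For members of $\cS$,
Riemann--Roch gives
\[
e(S_1,S_2)=(v(S_1),v(S_2))\quad\text{if }S_1\ne S_2,\qquad e(S,S)=v(S)^2+2.
\]
Suppose that an isometry $g:N\to N'$ takes $\Sigma$ onto $\Sigma'$. By
Proposition \ref{prop:sigma}, the classes $v$ and $g(v)$ are represented by
sets of members of the same cardinality. Choose a bijection between these sets
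for each $v\in\Sigma$. Together these form a bijection $\cS\to\cS'$ preserving
$e$, and Theorem \ref{thm:quiver} yields a derived equivalence. If $g(p)=p'$,
this equivalence matches the skyscraper sheaves. By Lemma \ref{lem:points} it
then restricts to the abelian categories.

{\em Sufficiency.} Under the conditions of (1), there is an isometry $g$ with
$g(p)=p'$, and either both pairs are spherical or neither is. So
$g(\Sigma)=\Sigma'$ by Proposition \ref{prop:sigma}. Under the conditions of
(2), the orders agree because the discriminants do. If the lattices represent
$-2$, both residues are $-1$ and we are back in case (1). If they do not,
neither pair is spherical. Any isometry then takes $P$ to $P'$, after a change
of sign if necessary, and so takes $\Sigma$ to $\Sigma'$.

{\em Necessity in (1).} The simple objects of $\Coh(X,\alpha)$ are the
skyscraper sheaves. The rank of $M$ is $\min_x\dim\Hom(M,\cO_x)$, and $M$ is
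locally free exactly when $\Ext^1(M,\cO_x)=0$ for all $x$. An equivalence
therefore preserves ranks and vector bundles. By Proposition \ref{prop:sigma}
the least rank of a non-zero bundle is $n$. A bundle $E$ of rank $n$ is
irreducible, so
\[ \dim\Ext^1(E,E)=v(E)^2+2\equiv2k+2\pmod{2n}. \]
This recovers $k(\alpha)$. If $k(\alpha)=-1$, a bundle of rank $n$ with
$\Ext^1(E,E)=0$ exists on a K3 surface but not on a torus.

{\em Necessity in (2).} The collection $\cS$ generates the Grothendieck group,
and $\Sigma$ spans $N$. So $N$ is the quotient of the Grothendieck group by the
radical of $-\chi$, and it is a derived invariant. Suppose that $N$ represents
$-2$. If $X$ is a K3 surface, there is an object $M$ with $\chi(M,M)=2$ and
$\Hom^1(M,M)=0$. If $X$ is a torus, an object with $\chi(M,M)=2$ has rank
$\pm n\ne0$. The trace map then shows that $H^1(\cO_X)$ injects into
$\Hom^1(M,M)$. So the type is determined.
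\end{proof}

\begin{corollary}\label{cor:K3torus}
Let $X$ be a K3 surface and $T$ a two-dimensional torus, with
$\NS(X)=\NS(T)=0$. There are quaternion Azumaya algebras $\cA$ on $X$ and $\cB$
on $T$ with $\Coh(\cA)\cong\Coh(\cB)$. The corresponding derived categories are
equivalent too.
\end{corollary}

\begin{proof}
Both $H^2(X,\Z)$ and $H^2(T,\Z)$ contain a hyperbolic plane, with standard
basis $e_1,e_2$. The class $(e_1+ke_2)/n$ has invariants $(n,k)$, so all pairs
$(n,k)$ occur on both surfaces. Take $n=2$ and $k=0$. By Proposition
\ref{prop:sigma} there are twisted bundles of rank two on both sides. Let $\cA$
and $\cB$ be their endomorphism algebras.
\end{proof}

\subsection{}
The same proof matches every non-trivial $\alpha\in\Br(X)$ having
$k(\alpha)\ne-1$ with a class on $T$. It is also worth comparing Theorem
\ref{thm:main} with C\u ald\u araru's equivalences between $\alpha$ and its
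powers. For $j$ prime to $n$ we have $k(\alpha^j)=j^2k(\alpha)$. So $\alpha$
and $\alpha^j$ are Morita equivalent exactly when $(j^2-1)k(\alpha)=0$. When
$k(\alpha)=0$, all generators of the group $\langle\alpha\rangle$ have the same
abelian category.

\section{Opposite algebras; the Morita conjecture}\label{sec:conj}

\begin{theorem}\label{thm:conj}
The conjecture holds for a surface $X$ if and only if $X$ is projective. If $X$
is not projective, then for every $m\ge0$ there is an Azumaya algebra $\cA$ on
$X\times\pj^m$ such that $\Coh(\cA)\cong\Coh(\cA^{\mathrm{op}})$, but no
automorphism takes $[\cA]$ to $[\cA^{\mathrm{op}}]$.
\end{theorem}

A non-projective surface has algebraic dimension zero or one. We construct the
equivalences separately in the two cases, and then rule out the automorphisms.

\subsection{}
In algebraic dimension zero we apply Theorem \ref{thm:quiver} to the bijection
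given by duality. Duality reverses arrows, but the function $e$ does not notice
this.

\begin{proposition}\label{prop:a0}
If $X$ has algebraic dimension zero, then
$\Coh(X,\alpha)\cong\Coh(X,\alpha^{-1})$ for every $\alpha\in\Br(X)$.
\end{proposition}

\begin{proof}
The curves on $X$, if there are any, are $(-2)$-curves forming finitely many
ADE configurations. Let $X\to\bar X$ contract them. Let $\cX$ be the smooth
orbifold with coarse space $\bar X$ and isotropy groups
$G_x\subset\mathrm{SL}_2(\C)$ at the singular points. It contains no curves.

Each configuration has a neighborhood on which $H^2(\cO)$ and $H^3(\Z)$ vanish,
so $\alpha$ is trivial there. Thus $\alpha$ can be represented by a cocycle
pulled back from $\bar X$, and it defines twisted sheaves on $\cX$ as well. The
McKay correspondence \cite{KV, BKR} gives equivalences
\[ \D(X,\alpha^{\pm1})\cong\D(\cX,\alpha^{\pm1}). \]
Indeed, the McKay kernel and its inverse are supported on the fiber product
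over $\bar X$, so they act on sheaves twisted by a class from $\bar X$. That
they are inverse to each other can be checked locally on $\bar X$, where the
twist is trivial and the kernels are algebraic.

Under this correspondence the skyscraper sheaves of $X$ go bijectively to the
{\em clusters} on $\cX$. A cluster at $x$ is a sheaf $Z$ of finite length at
$x$ whose composition factors add up to the regular representation of $G_x$,
and whose only semisimple quotient is $\cO_x$ with the trivial action.

The proof of Lemma \ref{lem:basic} applies word for word to $\cX$. It gives a
basic collection consisting of the irreducible bundles and the objects
$\cO_x\otimes\rho\,[-1]$, where $\rho$ is an irreducible representation of
$G_x$. The derived dual $S\mapsto S^\vee$ takes the collection for $\alpha$
bijectively to the collection for $\alpha^{-1}$. It sends
$\cO_x\otimes\rho\,[-1]$ to $\cO_x\otimes\rho^\vee[-1]$, because
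$G_x\subset\mathrm{SL}_2(\C)$.

Transport both collections to $X$. Since
$e(S_1^\vee,S_2^\vee)=e(S_2,S_1)=e(S_1,S_2)$, Theorem \ref{thm:quiver} gives a
{\em covariant} equivalence $F$ with $F(S)\cong S^\vee$. On $\cX$, it restricts
to an equivalence between the categories of sheaves of finite length at each
$x$, and it takes $\cO_x\otimes\rho$ to $\cO_x\otimes\rho^\vee$. The regular
and the trivial representations are self-dual, so $F$ permutes the clusters. On
$X$ it therefore permutes the skyscraper sheaves, and Lemma \ref{lem:points}
applies.
\end{proof}

\subsection{}
If $X$ has algebraic dimension one, it has a relatively minimal elliptic
fibration $\pi:X\to C$. The class $f$ of a fiber is primitive. It is orthogonal
to $\NS(X)$, since otherwise some line bundle would have positive square. In
particular every curve on $X$ lies in a fiber.

The fibration has no section, so inversion along the fibers is not defined
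globally. We shall see that the category of twisted sheaves does not detect
this obstruction. The description of $X$ by regluing goes back to Kodaira; for
its relation to gerbes see \cite{DP}.

\begin{proposition}\label{prop:a1}
Suppose that $X$ has algebraic dimension one, and that $\alpha$ is represented
by a class $B$ with $B\cdot f=0$. Then
$\Coh(X,\alpha)\cong\Coh(X,\alpha^{-1})$.
\end{proposition}

\begin{proof}
{\em Step 1: two charts.} Choose $c\in C$ and a disc $\Delta$ around $c$ over
which $\pi$ is smooth and has a section. Put $U=C\setminus\{c\}$ and
$\Delta^*=\Delta\setminus\{c\}$. As $U$ and $\Delta$ are Stein, $H^2(\cO)$
vanishes on $X_U$ and on $X_\Delta$.

Since $f$ is primitive, some integral class has degree one on the fibers. On
$X_U$ it is the class of a line bundle. This line bundle has a non-zero
section, and the horizontal part of its divisor is a section of $\pi$ over $U$.
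Let $\iota_U$ and $\iota_\Delta$ be the inversions of $X_U$ and $X_\Delta$ with
respect to our two sections. The first extends over the singular fibers by
relative minimality. Over $\Delta^*$ we have $\iota_U=\iota_\Delta\circ\tau$,
where $\tau$ is a fiberwise translation.

Write $B^{0,2}=\db\theta_U$ on $X_U$ and $B^{0,2}=\db\theta_\Delta$ on
$X_\Delta$. The difference $\theta_U-\theta_\Delta$ defines a topologically
trivial line bundle $L$ on $X_{\Delta^*}$. An $\alpha$-twisted coherent sheaf
$M$ is then the same as a triple $(M_U,M_\Delta,\varphi)$. Here $M_U$ is a
coherent sheaf on $X_U$, and $M_\Delta$ is a germ of a coherent sheaf along
$X_c$. The map $\varphi:M_U\to M_\Delta\otimes L$ is a germ of an isomorphism
over a punctured neighborhood of $c$. For $\alpha^{-1}$ one replaces $L$ by
$L^{-1}$. The bundle $\iota_U^*L\otimes L$ is trivial on the fibers, so it
comes from $\Delta^*$ and is trivial. Fix an isomorphism
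$\iota_U^*L\cong L^{-1}$.

{\em Step 2: for all but finitely many $z\in C$, the restriction of $M$ to
$X_z$ is zero or a semistable bundle of degree zero.} Away from finitely many
fibers, $M$ is an iterated extension of irreducible bundles. So we may assume
that $M$ is an irreducible bundle. Its degree on a fiber is $c_1(M)\cdot f$,
which is zero by \eqref{eq:c1}.

The sheaf $\pi_*\sEnd(M)$ is a coherent sheaf of algebras on the projective
curve $C$. Its rational sections are maps $M\to M\otimes\pi^*\cO(D)$, and the
non-zero ones are injective. So its generic fiber is a division algebra, and
$\End(M|_{X_z})$ is semisimple for almost all $z$. On the other hand, an
unstable bundle on an elliptic curve splits as $E'\oplus E''$, where $E'$ is
the maximal destabilizing subbundle. Here $\Hom(E',E'')=0$ and
$\Hom(E'',E')\ne0$, so its endomorphism algebra has a non-zero radical. This
proves the claim.

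{\em Step 3: $\tau$ acts trivially on germs.} Consider the germs $R$ of
coherent sheaves along $X_c$ whose restrictions to the nearby fibers $X_z$,
$z\ne c$, are zero or semistable bundles of degree zero. We construct germs of
isomorphisms $\tau^*R\cong R$ over a punctured neighborhood of $c$, natural in
$R$.

Let $\Phi$ be the relative Fourier--Mukai transform of $X_\Delta$, which we
identify with its Jacobian. It turns translations into tensor products
\cite{MukF}. So there is a line bundle $\mathscr P$ on $X_{\Delta^*}$ with
$\Phi\circ\tau^*\cong\mathscr P\otimes\Phi$. For every $y\in X_c$ choose, once
and for all, a coordinate bidisc $V_y$ around $y$ in which $\pi$ is a
projection. The set $V_y\setminus X_c$ is the product of a disc and a punctured
disc, so $\mathscr P$ is trivial on it. Fix a trivialization for each $y$. No
compatibility between different points $y$ is required.

The sheaf $\hat R=\mathscr H^1(\Phi R)$ is coherent near $X_c$. Over a small
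punctured disc we have $\Phi R=\hat R[-1]$, and the support of $\hat R$ is
finite over the base. The closure of this part of the support is analytic of
dimension at most one, and it meets $X_c$ in finitely many points. So over a
small enough punctured disc there is a canonical finite decomposition
$\hat R=\bigoplus_y\hat R_y$, where the support of $\hat R_y$ lies in $V_y$ and
accumulates on $X_c$ only at $y$. Morphisms of germs respect this
decomposition. The chosen trivializations thus give natural isomorphisms
$\mathscr P\otimes\hat R\cong\hat R$. Applying $\Phi^{-1}$ gives
$\tau^*R\cong R$.

{\em Step 4: the equivalence.} Send $(M_U,M_\Delta,\varphi)$ to
$(\iota_U^*M_U,\iota_\Delta^*M_\Delta,\varphi')$, where $\varphi'$ is the
composite
\[
\iota_U^*M_U\xrightarrow{\ \iota_U^*\varphi\ }
\iota_U^*M_\Delta\otimes\iota_U^*L\cong
\tau^*\iota_\Delta^*M_\Delta\otimes L^{-1}\cong
\iota_\Delta^*M_\Delta\otimes L^{-1}.
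\]
The last isomorphism is that of Step 3, which applies by Step 2. Its naturality
makes this assignment a fully faithful functor
$\Coh(X,\alpha)\to\Coh(X,\alpha^{-1})$. Step 2 also holds for
$\alpha^{-1}$-twisted sheaves. So, given such a sheaf, we can pull back its two
pieces by the involutions and solve the displayed formula for $\varphi$. Hence
the functor is essentially surjective.
\end{proof}

\subsection{}
It remains to find a class which no automorphism inverts. We use a theorem of
Chevalley \cite{Che}: if $E$ is a finitely generated group of units in a number
field, there is an integer $a\geq1$ such that every element of $E$ congruent to
$1$ modulo $a$ is a square in $E$.

\begin{lemma}\label{lem:aut}
Let $X$ be non-projective, and let $\xi\in H^2(X,\Z)\setminus\NS(X)$. For a
suitable $n$, the Brauer class $\alpha$ of $\xi/n$ satisfies
$g^*\alpha\ne\alpha^{-1}$ for all $g\in\Aut(X)$.
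\end{lemma}

\begin{proof}
The complex numbers which multiply the non-zero finitely generated group
$\Lambda$ of \ref{sub:brauer} into itself form an order in a number field $K$.
An automorphism $g$ acts on $H^2(X,\cO_X)$ by a unit $\lambda(g)$ of this
order. By Dirichlet's theorem these units form a finitely generated group
$\Gamma$.

We claim that $-1\notin\Gamma$. If $\lambda(g)=-1$, then $1+g^*$ maps
$H^2(X,\Q)$ into $\NS(X)_\Q$. For a K\"ahler class $\omega$, the class
$\omega+g^*\omega$ would be a K\"ahler class in $\NS(X)_\R$, and $X$ would be
projective.

Apply Chevalley's theorem to $E=\pm\Gamma$, whose squares lie in $\Gamma$. If
$\lambda\in\Gamma$ were congruent to $-1$ modulo $a$, then $-\lambda$ would lie
in $\Gamma$, and so would $-1$. Hence there is no such $\lambda$.

Let $x\ne0$ be the image of $\xi$ in $\Lambda$. The group
$\{\mu\in K:\mu x\in\Lambda\}$ is finitely generated, so it lies in
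$b^{-1}\cO_K$ for some integer $b\geq1$. Take $n=ab$. If
$g^*\alpha=\alpha^{-1}$, then $(\lambda(g)+1)x/n\in\Lambda$. This gives
$\lambda(g)\equiv-1\pmod a$, which is impossible.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:conj}]
For projective $X$ the conjecture holds by GAGA and \cite[Corollary 5.3]{CS}.

Let $X$ be non-projective, and choose $\xi\in H^2(X,\Z)\setminus\NS(X)$. If $X$
has algebraic dimension one, choose it orthogonal to $f$. This is possible
because $\NS(X)$ has corank at least two. Lemma \ref{lem:aut} gives a class
$\alpha$ which is not conjugate to $\alpha^{-1}$ under $\Aut(X)$. By
Proposition \ref{prop:a0} or \ref{prop:a1}, we have
$\Coh(X,\alpha)\cong\Coh(X,\alpha^{-1})$. Any Azumaya algebra $\cA$ of class
$\alpha$ settles the case $m=0$.

For $m>0$, pull $\cA$ back to $X\times\pj^m$. We use the relative form of
Serre's description of sheaves on projective space, which rests on the
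Grauert--Remmert theorems. It presents $\Coh(X\times\pj^m,\alpha)$ as the
category of finitely presented graded $\C[x_0,\dots,x_m]$-modules in
$\Coh(X,\alpha)$, modulo those with finitely many non-zero components. This
depends only on the $\C$-linear abelian category $\Coh(X,\alpha)$. So the
equivalence extends to the product.

Since $X$ is not covered by rational curves, every automorphism of
$X\times\pj^m$ descends to $X$. Pull-back of Brauer classes to the product is
injective, because the projection has a section. Hence no automorphism of the
product takes $[\cA]$ to its inverse.
\end{proof}

\begin{thebibliography}{99}

\bibitem{Ant} Antieau, B., A reconstruction theorem for abelian categories of
twisted sheaves, J. reine angew. Math. 712 (2016), 175--188.

\bibitem{BMM} Bandiera, R., Manetti, M., Meazzini, F., Formality conjecture for
minimal surfaces of Kodaira dimension 0, Compos. Math. 157 (2021), 215--235.

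\bibitem{BHPV} Barth, W., Hulek, K., Peters, C., Van de Ven, A., {\em Compact
Complex Surfaces}, 2nd ed., Springer (2004).

\bibitem{BKR} Bridgeland, T., King, A., Reid, M., The McKay correspondence as
an equivalence of derived categories, J. Amer. Math. Soc. 14 (2001), 535--554.

\bibitem{BZ} Budur, N., Zhang, Z., Formality conjecture for K3 surfaces,
Compos. Math. 155 (2019), 902--911.

\bibitem{CG} Calabrese, J., Groechenig, M., Moduli problems in abelian
categories and the reconstruction theorem, Algebr. Geom. 2 (2015), 1--18.

\bibitem{Cal} C\u ald\u araru, A., Derived categories of twisted sheaves on
elliptic threefolds, J. reine angew. Math. 544 (2002), 161--179.

\bibitem{CS} Canonaco, A., Stellari, P., Twisted Fourier--Mukai functors, Adv.
Math. 212 (2007), 484--503.

\bibitem{Che} Chevalley, C., Deux th\'eor\`emes d'arithm\'etique, J. Math. Soc.
Japan 3 (1951), 36--44.

\bibitem{Dav} Davison, B., Purity and 2-Calabi--Yau categories, Invent. Math.
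238 (2024).

\bibitem{DP} Donagi, R., Pantev, T., {\em Torus Fibrations, Gerbes, and
Duality}, Mem. Amer. Math. Soc. 193 (2008).

\bibitem{Don} Donaldson, S.\,K., Anti self-dual Yang--Mills connections over
complex algebraic surfaces and stable vector bundles, Proc. London Math. Soc.
50 (1985), 1--26.

\bibitem{EN} Elencwajg, G., Narasimhan, M.\,S., Projective bundles on a complex
torus, J. reine angew. Math. 340 (1983), 1--5.

\bibitem{HuyAb} Huybrechts, D., Derived and abelian equivalence of K3 surfaces,
J. Algebraic Geom. 17 (2008), 375--400.

\bibitem{HuyK3} Huybrechts, D., {\em Lectures on K3 Surfaces}, Cambridge
University Press (2016).

\bibitem{HL} Huybrechts, D., Lehn, M., {\em The Geometry of Moduli Spaces of
Sheaves}, 2nd ed., Cambridge University Press (2010).

\bibitem{HMS} Huybrechts, D., Macr\`\i, E., Stellari, P., Stability conditions
for generic K3 categories, Compos. Math. 144 (2008), 134--162.

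\bibitem{HS} Huybrechts, D., Schr\"oer, S., The Brauer group of analytic K3
surfaces, Int. Math. Res. Not. (2003), 2687--2698.

\bibitem{KV} Kapranov, M., Vasserot, E., Kleinian singularities, derived
categories and Hall algebras, Math. Ann. 316 (2000), 565--576.

\bibitem{KY} Kurihara, K., Yoshioka, K., Holomorphic vector bundles on
non-algebraic tori of dimension 2, Manuscripta Math. 97 (1998).

\bibitem{LS} Liu, Y., Shen, Y., Morita theory of twisted sheaves on
$\mu_n$-gerbes of line bundles, preprint, arXiv:2409.20317.

\bibitem{MukH} Mukai, S., Semi-homogeneous vector bundles on an abelian
variety, J. Math. Kyoto Univ. 18 (1978), 239--272.

\bibitem{MukF} Mukai, S., Duality between $D(X)$ and $D(\hat X)$ with its
application to Picard sheaves, Nagoya Math. J. 81 (1981), 153--175.

\bibitem{MukS} Mukai, S., Symplectic structure of the moduli space of sheaves
on an abelian or K3 surface, Invent. Math. 77 (1984), 101--116.

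\bibitem{MukK3} Mukai, S., On the moduli space of bundles on K3 surfaces I, in
{\em Vector Bundles on Algebraic Varieties}, Oxford University Press (1987),
341--413.

\bibitem{PerG} Perego, A., A Gabriel theorem for coherent twisted sheaves,
Math. Z. 262 (2009), 571--583.

\bibitem{PerKH} Perego, A., Kobayashi--Hitchin correspondence for twisted
vector bundles, Complex Manifolds 8 (2021), 1--95.

\bibitem{PT} Perego, A., Toma, M., Moduli spaces of bundles over nonprojective
K3 surfaces, Kyoto J. Math. 57 (2017), 107--146.

\bibitem{Sch} Schuster, H.-W., Locally free resolutions of coherent sheaves on
surfaces, J. reine angew. Math. 337 (1982), 159--165.

\bibitem{Sei} Seidel, P., {\em Fukaya Categories and Picard--Lefschetz Theory},
European Mathematical Society (2008).

\bibitem{Ver} Verbitsky, M., Coherent sheaves on general K3 surfaces and tori,
Pure Appl. Math. Q. 4 (2008), 651--714.

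\bibitem{VerT} Verbitsky, M., Coherent sheaves on generic compact tori, in
{\em Algebraic Structures and Moduli Spaces}, CRM Proc. Lecture Notes 38
(2004), 229--247.

\bibitem{Wan} Wang, S., Objective B-fields and a Hitchin--Kobayashi
correspondence, Trans. Amer. Math. Soc. 364 (2012), 2087--2107.

\bibitem{Yos} Yoshioka, K., Moduli spaces of stable sheaves on abelian
surfaces, Math. Ann. 321 (2001), 817--884.

\end{thebibliography}
\end{document}
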